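# On gauge-invariant many-fermion Green functions in 2+1 dimensional QED at order 1/N²

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study 2+1 dimensional QED with $N$ two-component fermions and Chern–Simons level $\kappa$. We consider the gauge-invariant Green functions in which a straight Wilson line of charge $q$ ends on $n$ fermions and antifermions, with no derivatives and no flavor traces. Their exponents are found in closed form through order $1/N^2$, for every $n$, $q$ and $\kappa/N$. They are the eigenvalues of a polynomial in the total spins. For one fermion, the exponent $\eta=64/(3\pi^2N)$ splits into two at nonzero level, and both are given to order $1/N^2$. For several fermions, a spin degeneracy of the parity-invariant theory is lifted at this order. For $q=0$ we obtain the dimensions of an infinite family of local operators, including the flavor-traceless four-fermion operators.

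## I. INTRODUCTION

Massless QED in three dimensions (QED3) is a standard model of chiral symmetry breaking [1]. It also describes algebraic spin liquids [2] and, with a Chern–Simons term, quantum Hall transitions [3]. Its infrared Lagrangian is

$$
\mathcal L=\bar\psi_a\sigma_\mu(\partial_\mu-ia_\mu)\psi^a-\frac{i\kappa}{4\pi}\epsilon_{\mu\nu\rho}a_\mu\partial_\nu a_\rho ,\qquad a=1,\dots,N. \tag{1}
$$

The level is defined so that $\kappa=0$ preserves parity. We expand in $1/N$ with $t=8\kappa/(\pi N)$ fixed.

The field $\psi^c=\sigma_2\bar\psi^T$ obeys the same Dirac equation as $\psi$, with the opposite charge. Let $\mathcal O$ be a product of $n_+$ fields $\psi$ and $n_-$ fields $\psi^c$, contracted with a traceless flavor tensor. Set $n=n_++n_-$ and $q=n_+-n_-$, both fixed as $N\to\infty$. The Green functions of this paper are

$$
G(r)=\Big\langle \mathcal O(0)\,e^{\,iq\int_0^r a_3\,dz}\,\bar{\mathcal O}(r\hat z)\Big\rangle\propto r^{-2\Delta}, \tag{2}
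$$

with the tension of the line subtracted. The exponents $\Delta$ are the eigenvalues of a matrix $H$ acting on the $n$ spinor indices.

For $n=1$ and $\kappa=0$, Ye [4] found $\eta\equiv2-2\Delta=64/(3\pi^2N)$, as did the authors of Refs. [5]. Endpoints in scalar QED3 have since been computed at order $1/N$ [6], recently for every charge [7]. Spin-dependent endpoint exponents are known in planar Chern–Simons matter theory [8]. For $q=0$ and $\kappa=0$, Chester and Pufu [9] computed scalar multi-fermion dimensions at order $1/N$. The fermion field and the mass operator are known at order $1/N^2$ [10,11]. We know of no published result at that order for $n>2$, for fermion pairs, or for an endpoint at nonzero level.

Here we compute $H$ through order $1/N^2$ in all these cases. Give the $i$-th field its charge $e_i=\pm1$ and Pauli matrices $\boldsymbol\sigma_i$, and define

$$
\mathbf J=\tfrac12\sum_i\boldsymbol\sigma_i,\qquad \mathbf K=\tfrac12\sum_ie_i\boldsymbol\sigma_i,\qquad T=J_3K_3-\tfrac13\mathbf J\cdot\mathbf K,
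$$

$$
X=\sum_{i<j}e_ie_j\,\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j=2\mathbf K^2-\tfrac32n,\qquad Y=\sum_{i<j}\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j=2\mathbf J^2-\tfrac32n .
$$

Our main result is

$$
\boxed{H=n-\alpha\Big(q^2+\frac n3+\frac23X\Big)+2\beta qK_3+\alpha^2H_{\alpha\alpha}+\alpha\beta H_{\alpha\beta}+\beta^2H_{\beta\beta}+O(N^{-3})} \tag{3}
$$

with

$$
\begin{aligned}
H_{\alpha\alpha}&=\tfrac2{27}n(4-3n)+\tfrac4{27}(n+4)X+\tfrac{32}{27}Y-\tfrac{16}9qT-\tfrac12(\pi^2-4)nq^2,\\
H_{\alpha\beta}&=\big(4+\tfrac34\pi^2\big)q^2J_3-(n+2)\big(\tfrac49+\tfrac14\pi^2\big)qK_3,\\
H_{\beta\beta}&=\tfrac16n(2-3n)-\tfrac13(n+4)X-\tfrac23Y+4qT-\tfrac12nq^2 .
\end{aligned} \tag{4}
$$

The couplings $\alpha$ and $\beta$ measure the even and odd parts of the full photon propagator:

$$
\begin{aligned}
\alpha&=\frac{8}{\pi^2N(1+t^2)}-\frac{32\,[92-9\pi^2+(27\pi^2-20)t^2]}{9\pi^4N^2(1+t^2)^3},\\
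\beta&=\frac{4t}{\pi N(1+t^2)}+\frac{16t\,[27\pi^2-148-9(\pi^2+4)t^2]}{9\pi^3N^2(1+t^2)^3}.
\end{aligned} \tag{5}
$$

The only two-loop input taken from the literature is the vacuum polarization, which gives Eq. (5). Two of our techniques are borrowed. Renormalizing at zero fermion momentum is standard for heavy-light currents [12]. Exponents near a Wilson line were related to Dirac modes in its field in Ref. [13].

Section II fixes the propagator and classifies the graphs. Sections III and IV evaluate them, in momentum space and on the sphere. Section V collects the exponents and compares them with known results, and Section VI concludes.

## II. THE SETUP IN LANDAU GAUGE

At the fixed point the full propagator $\langle a_\mu(p)a_\nu(-p)\rangle$ is

$$
D_{\mu\nu}(p)=\frac1p\Big[A(\delta_{\mu\nu}-\hat p_\mu\hat p_\nu)+B\,\epsilon_{\mu\nu\rho}\hat p_\rho\Big],\qquad A=2\pi^2\alpha,\quad B=4\pi\beta . \tag{6}
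$$

In real space this is $2\alpha\,x_\mu x_\nu/x^4+i\beta\,\epsilon_{\mu\nu\rho}x_\rho/|x|^3$.

By parity, the even part of the two-loop polarization is proportional to $A$ and the odd part to $B$. The even coefficient is given in Eq. (2.6) of Ref. [11], and the odd one in Refs. [14,15]. In our conventions they read

$$
\frac1{A-iB}=\frac N{16}+\frac{i\kappa}{2\pi}+\frac{N}{576\pi^2}\Big[(92-9\pi^2)A+9i(\pi^2+4)B\Big]+O(N^{-1}). \tag{7}
$$

One iteration of this equation gives Eq. (5).

Now integrate out the fermions in Eq. (2). Tracelessness forbids contractions within $\mathcal O$, so $G$ is an average of the Wilson line times $n$ open fermion lines. Odd correlators of $a_\mu$ vanish by Furry's theorem, and the connected four-point function is $O(N^{-3})$. Through order $1/N^2$ the average is therefore Gaussian, with covariance (6). The flavor representation requires at least $n$ fermion fields, so $\mathcal O$ cannot mix with operators containing derivatives or field strengths.

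Photons with both ends on the Wilson line exponentiate. The odd part of $D$ does not contribute on a straight line, and the even part gives

$$
\exp\Big[-q^2\alpha\int_0^r\!\!\int_0^r\frac{dz\,dz'}{(z-z')^2}\Big]\propto r^{2q^2\alpha} \tag{8}
$$

once the term linear in $r$ is removed. This adds $-q^2\alpha$ to $H$.

For the other graphs, multiply $D$ by $f(p)=e^{-p^2/\Lambda^2}-e^{-p^2/\mu^2}$. Then $\int f\,dp/p=\lambda\equiv\ln(\Lambda/\mu)$. This cutoff preserves the Ward identities of the open lines. The fermion mass generated by $B$ is subtracted at zero momentum.

Let $\mathcal M$ be the amputated vertex of one endpoint, with a half-infinite Wilson line and zero external momenta. We omit self-energies of the Wilson line and of the external legs. Write $s(p)=\boldsymbol\sigma\cdot\mathbf p/p^2$ and $\int_k=\int d^3k/(2\pi)^3$. Each fermion contributes to $\mathcal M$ the factor

$$
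U=1+e\int_ks(k)\,\boldsymbol\sigma\!\cdot\!\mathbf a(k)+\int_{k,l}s(k+l)\,\boldsymbol\sigma\!\cdot\!\mathbf a(k)\,s(l)\,\boldsymbol\sigma\!\cdot\!\mathbf a(l)+\cdots . \tag{9}
$$

This is the value at the origin of the solution of the Dirac equation that tends to 1 at infinity.

Multiplicative renormalization gives $\mathcal M=C_1e^{-\lambda H'}C_2$ at large $\lambda$, with constant matrices $C_{1,2}$, and

$$
H=n(1+\gamma)-q^2\alpha+H' . \tag{10}
$$

Here $\gamma$ is the anomalous dimension of $\psi$ in Landau gauge. The one-photon graphs are exactly proportional to $\lambda$, so $C_1C_2=1+O(N^{-2})$. After a change of basis by $C_1$, the matrix $-H'$ is therefore the coefficient of the term linear in $\lambda$.

Call a photon *exchanged* if it joins a fermion to another fermion or to the Wilson line. The two-photon graphs fall into four classes:

- **(a)** One photon is exchanged, and the other has both ends on a fermion taking part in the exchange.
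- **(b)** Both photons are exchanged between the same two fermions.
- **(c)** Both photons are exchanged, and they have exactly one fermion in common.
- **(d)** Both photons are exchanged, and they have no fermion in common.

The Wilson line is an exponential, so class (d) factorizes and is proportional to $\lambda^2$. Only the first three classes contribute to $H'$.

## III. THE CALCULATION IN MOMENTUM SPACE

We will need four integrals. Put $y=\cosh\tau$, $Q=\ln\coth(|\tau|/2)$ and $R=y-(y^2-1)Q$. Then

$$
\int_0^\infty\! Q\,d\tau=\frac{\pi^2}4,\quad\int_0^\infty\!(yQ-1)\,d\tau=1,\quad\int_0^\infty\! R\,d\tau=\frac{\pi^2}8,\quad\int_0^\infty\!\Big(yR-\frac23\Big)d\tau=\frac29 . \tag{11}
$$

The first follows by expanding $Q$ in powers of $e^{-\tau}$. The others follow by parts, using $Q'=-1/\sinh\tau$.

### A. One exchanged photon

In class (a), the factor $s(k)\sigma_\mu$ of Eq. (9) is replaced by

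$$
C_\mu(k)=s(k)\sigma_\mu+\int_lD_{\nu\rho}(l)\,s(k)\sigma_\nu s(p)\big[\sigma_\mu s(-l)\sigma_\rho+\sigma_\rho s(k)\sigma_\mu\big],\qquad p=k-l. \tag{12}
$$

A term $l_\nu l_\rho$ in $D$ gives an integrand odd in $l$, so it can be dropped. For $Z=z_0+\mathbf z\cdot\boldsymbol\sigma$ we use

$$
\sigma_\nu Z\sigma_\nu=3z_0-\mathbf z\cdot\boldsymbol\sigma,\qquad \epsilon_{\nu\rho\omega}l_\omega\,\sigma_\nu Z\sigma_\rho=2i(z_0\,\boldsymbol\sigma\cdot\mathbf l-\mathbf z\cdot\mathbf l).
$$

Only the components $\mu\perp\mathbf k$ are needed. Let $\mathbf l_\perp$ be the part of $\mathbf l$ normal to $\mathbf k$.

The $A$ term of Eq. (12) is $s(k)\sigma_\mu$ times

$$
-A\int_l\frac1{l\,p^2}\Big[\frac{l_\perp^2+\mathbf p\cdot\mathbf l}{l^2}+\frac{\mathbf p\cdot\mathbf k}{k^2}\Big]
=-\frac\alpha2\int_{-\infty}^\infty\! d\tau\,\big[(1-e^{2\tau})(yQ-1)+e^\tau R\big],
$$

where $l=ke^\tau$. Adding the integrand at $\tau$ and $-\tau$ gives $6yR-4$. By Eq. (11), the factor equals $-2\alpha/3$.

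After the mass subtraction, the $B$ term is

$$
-iB\sigma_\mu\int_l\frac1{p^2}\Big[\frac{l_\perp^2}{l^4}+\frac{2\,\mathbf p\cdot\mathbf k}{k^2l^2}\Big]=-\frac{iB\sigma_\mu}{k}\Big(\frac1{16}+\frac18\Big).
$$

Hence

$$
\mathbf C_\perp(k)=\frac ik\big[g\,\boldsymbol\sigma\times\hat{\mathbf k}-d\,\boldsymbol\sigma_\perp\big],\qquad g=1-\frac23\alpha,\quad d=\frac{3\pi}4\beta . \tag{13}
$$

The value of $g$ agrees with Eq. (4.3) of Ref. [11]. The loop integral converges, so class (a) contains a single power of $\lambda$.

Exchange between two fermions gives, to second order,

$$
e_ie_j\int_kf\,C^{(i)}_\mu(k)D_{\mu\nu}(k)C^{(j)}_\nu(-k)=\frac{\lambda}{3\pi^2}(g^2A+2dB)\,e_ie_j\,\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j .
$$

Its contribution to $H'$ is

$$
e_ie_j\,\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j\Big(-\frac23\alpha+\frac89\alpha^2-2\beta^2\Big). \tag{14}
$$

The Wilson line has the vertex $q/(k_3-i0)$. The azimuthal average of $C_\mu D_{\mu3}$ is $i(gB-dA)(1-\hat k_3^2)\sigma_3/k^2$. The spherical average of $(1-\hat k_3^2)/(\hat k_3-i0)$ is $i\pi/2$. Exchange with the line therefore contributes

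$$
qe_i\sigma_{i3}\,\frac{gB-dA}{4\pi}=qe_i\sigma_{i3}\,\beta\Big(1-\frac23\alpha-\frac{3\pi^2}8\alpha\Big). \tag{15}
$$

### B. Two photons between two fermions

Let the photon momenta be $\mathbf k$ and $\mathbf l$. Set $\mathbf P=\mathbf k+\mathbf l$, $x=\hat{\mathbf k}\cdot\hat{\mathbf l}$ and $l=ke^\tau$. With $\mathbf b$ the unit normal to their plane, define the helicity vectors

$$
\mathbf u=(\mathbf b\times\hat{\mathbf k}+ih\mathbf b)/\sqrt2,\qquad \mathbf u'=(\mathbf b\times\hat{\mathbf l}+ih'\mathbf b)/\sqrt2,\qquad h,h'=\pm1 .
$$

They satisfy $D_{\mu\nu}(k)=k^{-1}\sum_h(A+ihB)u_\mu u^*_\nu$ and $s(k)\,\boldsymbol\sigma\cdot\mathbf u=h\,\boldsymbol\sigma\cdot\mathbf u/k$.

The two orderings of the photons on the first fermion add up to

$$
\mathcal T_1=\frac{\boldsymbol\sigma_1\cdot\mathbf P}{P^2}\Big[\Big(\frac{h'}l+\frac hk\Big)\mathbf u\cdot\mathbf u'+i\Big(\frac{h'}l-\frac hk\Big)\boldsymbol\sigma_1\cdot(\mathbf u\times\mathbf u')\Big].
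$$

The factor $\mathcal T_2$ for the second fermion has $\boldsymbol\sigma_2$, conjugated helicity vectors, and the opposite overall sign. The ladder and crossed graphs together equal

$$
\frac12\int_{k,l}\frac{f(k)f(l)}{kl}\sum_{h,h'}(A+ihB)(A+ih'B)\,\mathcal T_1\mathcal T_2 .
$$

Put $\zeta=hh'$, $\tilde x=\zeta x$ and $\tilde y=\zeta y$. The helicity vectors obey

$$
|\mathbf u\cdot\mathbf u'|^2=\tfrac14(1-\tilde x)^2,\qquad|\mathbf u\times\mathbf u'|^2=\tfrac14(1-\tilde x)(3+\tilde x),
$$

$$
\mathbf P\cdot(\mathbf u\times\mathbf u')=-i(hk-h'l)\,\mathbf u\cdot\mathbf u' .
$$

After averaging over overall rotations, $k^2l^2\mathcal T_1\mathcal T_2$ becomes $F_0+\frac13(F_0-F_1)\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$, where

$$
F_0=\frac{(\tilde y-1)^2(1-\tilde x)^2}{4(\tilde y+\tilde x)^2},\qquad F_1=\frac{(1-\tilde x)(2\tilde y-1-\tilde x)}{2(\tilde y+\tilde x)} .
$$

Their averages over $x\in[-1,1]$ are

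$$
\bar F_0=\tfrac12(y-\zeta)R,\qquad\bar F_1=yQ+\zeta\big(Q-\tfrac32R\big).
$$

The sum of the graphs is thus

$$
\sum_{\zeta=\pm1}\Big(\alpha^2-\frac{4\zeta}{\pi^2}\beta^2\Big)\int\frac{dk}k\frac{dl}l\,f(k)f(l)\Big[\bar F_0+\tfrac13(\bar F_0-\bar F_1)\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2\Big]. \tag{16}
$$

At large $|\tau|$ we have $\bar F_0\to\frac13$ and $\bar F_1\to1$. These limits give $\lambda^2\alpha^2(\frac23-\frac49\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2)$. This is half the square of the one-photon graph, as exponentiation requires.

The remainders decay exponentially in $|\tau|$ and give the term linear in $\lambda$. By Eq. (11), their integrals over all $\tau$ are $\frac29-\frac18\zeta\pi^2$ for $\bar F_0$ and $2+\frac18\zeta\pi^2$ for $\bar F_1$. Class (b) therefore contributes, for each pair,

$$
-\frac49\alpha^2-\beta^2+\Big(\frac{32}{27}\alpha^2-\frac23\beta^2\Big)\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j . \tag{17}
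$$

### C. The fermion anomalous dimension

For $n=2$ and $q=0$ there are no graphs of class (c). The spin-one operator is the conserved flavor current, so its dimension is exactly 2. Setting $e_1e_2=-1$ and $\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2=1$ in Eqs. (10), (14) and (17) gives

$$
\gamma=-\frac\alpha3+\frac2{27}\alpha^2-\frac16\beta^2 . \tag{18}
$$

## IV. THE CALCULATION ON THE SPHERE

### A. The radial problem

In class (c), one fermion $i$ is scattered twice by the fields of the Wilson line and of the other fermions. No other fermion appears twice, so their spin matrices commute. We may treat

$$
\mathbf M=\sum_{j\ne i}e_j\boldsymbol\sigma_j
$$

as an ordinary vector, provided we drop the terms of $\mathbf M^2$ in which the same $j$ occurs twice. Class (c) is then the second-order term of $U$ in a classical field. It does not depend on the sign of $e_i$, so we take $e_i=1$.

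With $\mathbf L=-i\mathbf x\times\partial$, the Dirac equation reads

$$
r\partial_r\psi=(\boldsymbol\sigma\cdot\mathbf L+\mathcal V)\psi,\qquad\mathcal V=ir(\boldsymbol\sigma\cdot\hat{\mathbf r})(\boldsymbol\sigma\cdot\mathbf a).
$$

The only zero modes of $\boldsymbol\sigma\cdot\mathbf L$ are the constant spinors. Let $\langle\cdot\rangle$ denote the average over the sphere, and write $\psi=(1+\chi)\psi_0(r)$ with $\langle\chi\rangle=0$. For a scale-invariant field, second-order perturbation theory gives $r\partial_r\psi_0=(h_1+h_2)\psi_0$, where

$$
h_1=\langle\mathcal V\rangle,\qquad h_2=\langle\mathcal V\chi\rangle,\qquad\boldsymbol\sigma\cdot\mathbf L\,\chi=h_1-\mathcal V . \tag{19}
$$

The cutoff does not alter the term linear in $\lambda$. Indeed, $\langle\hat{\mathbf r}e^{i\mathbf p\cdot\mathbf x}\rangle=i\hat{\mathbf p}\,j_1(pr)$, so the cutoff multiplies $h_1$ by the scalar function $r\int f(p)j_1(pr)\,dp$. This function is the same for every source, and its integral over $\ln r$ is $\lambda$. Hence $h_1$ exponentiates without ordering corrections.

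In $h_2$ the cutoff matters only near $r\sim1/\Lambda$ and $r\sim1/\mu$, where it adds a constant. Therefore

$$
U=1-\lambda(h_1+h_2)+\tfrac12\lambda^2h_1^2+\text{const},
$$

and class (c) contributes $h_2$ to $H'$.

We now find the fields. The line produces $a_\mu=iq\int_0^\infty D_{\mu3}(\mathbf x-z\hat z)\,dz$. The other fermions produce $\sum_je_jD_{\mu\nu}(p)\,s(-p)\sigma_{j\nu}$, whose Fourier transform is

$$
r\mathbf a=\alpha\,\mathbf M\times\hat{\mathbf r}+\tfrac i2\beta\big[\mathbf M+\hat{\mathbf r}(\mathbf M\cdot\hat{\mathbf r})\big].
$$

In both fields we remove the gradient of a function of the angles by a gauge transformation. At first order this multiplies $\psi_0$ by a scalar, so it changes neither $h_1$ nor $h_2$. What remains is $\mathcal V=\mathcal V_q+\mathcal V_M$, with

$$
\mathcal V_q=-q\alpha\,v-q\beta\cot\frac\theta2\;\boldsymbol\sigma\cdot\hat{\boldsymbol\theta},\qquad v=(\pi-\theta)\cot\theta-1, \tag{20}
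$$

$$
\mathcal V_M=-\tfrac23\alpha\,\boldsymbol\sigma\cdot\mathbf M-\beta\,\mathbf M\cdot\hat{\mathbf r}+\alpha\Theta,\qquad\Theta=(\boldsymbol\sigma\cdot\hat{\mathbf r})(\mathbf M\cdot\hat{\mathbf r})-\tfrac13\boldsymbol\sigma\cdot\mathbf M . \tag{21}
$$

Their average is $h_1=q\beta\sigma_3-\frac23\alpha\,\boldsymbol\sigma\cdot\mathbf M$, in agreement with Eqs. (14) and (15).

### B. Terms involving the other fermions

Using $\boldsymbol\sigma\cdot\mathbf L(\boldsymbol\sigma\cdot\mathbf L+1)=\mathbf L^2$ and $\boldsymbol\sigma\cdot\mathbf L\,\Theta=-3\Theta$, the solution of Eq. (19) for $\mathcal V_M$ is

$$
\chi_M=\tfrac12\beta\big[\mathbf M\cdot\hat{\mathbf r}-i\boldsymbol\sigma\cdot(\hat{\mathbf r}\times\mathbf M)\big]+\tfrac13\alpha\Theta .
$$

Since $\langle\Theta^2\rangle=\frac29\mathbf M^2$, the three-fermion term is

$$
\langle\mathcal V_M\chi_M\rangle=\Big(\frac2{27}\alpha^2-\frac16\beta^2\Big)\mathbf M^2 . \tag{22}
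$$

The mixed term is $\langle\mathcal V_q\chi_M\rangle+\text{h.c.}$, because $\boldsymbol\sigma\cdot\mathbf L$ is Hermitian. The azimuthal average of $\Theta$ is $P_2(\cos\theta)\,\Omega$, where $\Omega=\sigma_3M_3-\frac13\boldsymbol\sigma\cdot\mathbf M$. From $v\sin\theta=\partial_\theta[(\pi-\theta)\sin\theta]$ we get $\langle v\cos\theta\rangle=\pi^2/8$ and $\langle vP_2\rangle=2/3$.

There are four products, each taken with its conjugate:

- The $\alpha$ part of $\mathcal V_q$ with the $\beta$ part of $\chi_M$ gives $-q\alpha\beta\langle v\cos\theta\rangle M_3=-\frac18\pi^2q\alpha\beta M_3$.
- The two $\alpha$ parts give $-\frac23q\alpha^2\langle vP_2\rangle\Omega=-\frac49q\alpha^2\Omega$.
- The two $\beta$ parts give $-q\beta^2\langle\cot\frac\theta2\,\partial_\theta\Theta\rangle=q\beta^2\Omega$.
- The $\beta$ part of $\mathcal V_q$ with the $\alpha$ part of $\chi_M$ gives $\frac29q\alpha\beta\langle\cot\frac\theta2\,\hat{\boldsymbol\theta}\cdot\mathbf M\rangle=-\frac29q\alpha\beta M_3$.

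Their sum is

$$
q\Big(\beta^2-\frac49\alpha^2\Big)\Omega-q\alpha\beta\Big(\frac29+\frac{\pi^2}8\Big)M_3 . \tag{23}
$$

### C. Two photons from the Wilson line

Consider any axially symmetric perturbation $\mathcal V=V(\theta)+w(\theta)\,\boldsymbol\sigma\cdot\hat{\boldsymbol\theta}$. Acting on the spinor with $\sigma_3=1$, the matrix $\chi$ gives $(\chi_1,e^{i\phi}\chi_2)$, with $\chi_{1,2}$ functions of $\theta$. Equation (19) becomes

$$
\frac{(\chi_2\sin\theta)'}{\sin\theta}=V-w\sin\theta-h_1,\qquad\chi_1'=\chi_2-w\cos\theta .
$$

Integrating once by parts, we find

$$
h_2=\big\langle(V-w\sin\theta-h_1)\chi_1+w\chi_2\cos\theta\big\rangle=\big\langle\chi_2(2w\cos\theta-\chi_2)\big\rangle . \tag{24}
$$

For $\sigma_3=-1$, replace $w$ by $-w$.

For the field (20), the square-integrable solution is $\chi_2=-q\alpha(\pi-\theta)+\frac12q\beta\sigma_3\sin\theta$. The averages needed are

$$
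\langle(\pi-\theta)^2\rangle=\frac{\pi^2-4}2,\qquad\langle(\pi-\theta)\sin\theta\rangle=\frac{\pi^2}8,\qquad\Big\langle(\pi-\theta)\cos\theta\cot\frac\theta2\Big\rangle=1+\frac{\pi^2}8 .
$$

Equation (24) then gives

$$
\langle\mathcal V_q\chi_q\rangle=q^2\Big[-\frac{\pi^2-4}2\alpha^2-\frac12\beta^2+\Big(2+\frac{3\pi^2}8\Big)\alpha\beta\,\sigma_3\Big]. \tag{25}
$$

## V. THE EXPONENTS

We now sum over fermions and pairs. Summed over $i$, the quantities $\mathbf M^2$ (without its diagonal terms), $M_3$ and $\Omega$ become $2(n-2)X$, $2(n-1)K_3$ and $4T$.

| Origin | Contribution to $H$ |
|---|---|
| Eqs. (10), (18) | $n\big(1-\frac13\alpha+\frac2{27}\alpha^2-\frac16\beta^2\big)-q^2\alpha$ |
| Eq. (14) | $X\big(-\frac23\alpha+\frac89\alpha^2-2\beta^2\big)$ |
| Eq. (15) | $2qK_3\,\beta\big(1-\frac23\alpha-\frac38\pi^2\alpha\big)$ |
| Eq. (17) | $-n(n-1)\big(\frac29\alpha^2+\frac12\beta^2\big)+Y\big(\frac{32}{27}\alpha^2-\frac23\beta^2\big)$ |
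| Eq. (22) | $(n-2)X\big(\frac4{27}\alpha^2-\frac13\beta^2\big)$ |
| Eq. (23) | $4qT\big(\beta^2-\frac49\alpha^2\big)-(n-1)qK_3\,\alpha\beta\big(\frac49+\frac14\pi^2\big)$ |
| Eq. (25) | $-\frac12nq^2\big[(\pi^2-4)\alpha^2+\beta^2\big]+q^2J_3\,\alpha\beta\big(4+\frac34\pi^2\big)$ |

The sum of these entries is Eqs. (3) and (4), which completes the derivation.

The matrix $H$ is Hermitian, so its eigenvalues also have errors $O(N^{-3})$. It commutes with $J_3$ and with the total spins $S_\pm$ of the fermions and of the antifermions. By Fermi statistics, $S_\pm$ fix the flavor representation: the two Young diagrams have columns of heights $n_\pm/2+S_\pm$ and $n_\pm/2-S_\pm$.

### A. A line ending on $n$ fermions

For $n_-=0$ we have $q=n$ and $\mathbf K=\mathbf J$. The matrix is diagonal in the total spin $S$ and its projection $m$ on the line:

$$
\begin{aligned}
\Delta_{n,S,m}={}&n+\alpha\Big[\tfrac23n-n^2-\tfrac43S(S+1)\Big]+2\beta nm\\
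&+\alpha^2\Big[\tfrac89(n+4)S(S+1)-\tfrac{16}9nm^2-\tfrac12(\pi^2-4)n^3-\tfrac49n^2-\tfrac{64}{27}n\Big]\\
&+\alpha\beta\,nm\Big[\tfrac89(4n-1)+\tfrac12\pi^2(n-1)\Big]\\
&+\beta^2\Big[4nm^2-2(n+2)S(S+1)-\tfrac12n^3+\tfrac{10}3n\Big].
\end{aligned} \tag{26}
$$

For one fermion, the two spinor components $\sigma_3=\pm1$ decay as $r^{-2+\eta_\pm}$. Substituting Eq. (5) gives

$$
\begin{aligned}
\eta_\pm={}&\frac{64\mp24\pi t}{3\pi^2N(1+t^2)}-\frac{64\,[480-63\pi^2+(32+72\pi^2)t^2-9\pi^2t^4]}{27\pi^4N^2(1+t^2)^3}\\
&\mp\frac{32t\,[27\pi^2-124-(12+9\pi^2)t^2]}{9\pi^3N^2(1+t^2)^3}.
\end{aligned} \tag{27}
$$

The first term at $t=0$ is the exponent of Ref. [4].

For a pair of fermions at $t=0$,

$$
\begin{aligned}
\Delta_{2,0,0}&=2-\frac{64}{3\pi^2N}+\frac{1024(13-3\pi^2)}{9\pi^4N^2},\\
\Delta_{2,1,m}&=2-\frac{128}{3\pi^2N}+\frac{256(320-45\pi^2-24m^2)}{27\pi^4N^2}.
\end{aligned} \tag{28}
$$

In the parity-invariant theory the exponents do not depend on $m$ at order $1/N$, although the line breaks rotational symmetry. Equation (26) shows that this degeneracy is lifted at order $1/N^2$. Within each multiplet, the states with $|m|=S$ decay most slowly.

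### B. Local operators

For $q=0$, put $n=2\nu$, $j=J(J+1)$ and $C=S_+(S_++1)+S_-(S_-+1)$. Then $X=4C-2j-3\nu$ and $Y=2j-3\nu$, so

$$
\begin{aligned}
\Delta={}&2\nu+\tfrac43\alpha(\nu-2C+j)+\tfrac{16}{27}\alpha^2\big[2(\nu+2)C-(\nu-2)j-3\nu^2-8\nu\big]\\
&+\tfrac43\beta^2\big[5\nu+(\nu+1)j-2(\nu+2)C\big].
\end{aligned} \tag{29}
$$

The lowest scalars of Ref. [9] have $S_\pm=\nu/2$ and $J=0$. At $t=0$ their dimensions are

$$
\Delta_\nu=2\nu-\frac{32\nu(\nu+1)}{3\pi^2N}+\frac{128\nu\,[8\nu^2+100\nu+60-9\pi^2(\nu+1)]}{27\pi^4N^2}. \tag{30}
$$

In particular, the four-fermion scalar has

$$
\Delta_2=4-\frac{64}{\pi^2N}+\frac{256(292-27\pi^2)}{27\pi^4N^2}.
$$

For $N=4$, the case of the Dirac spin liquid, the new term moves the truncated series from $2.38$ to $2.53$.

### C. Comparison with known results

None of the following results was used in the derivation.

1. At $t=0$, Eq. (18) gives $\gamma=-8/(3\pi^2N)+32(32-3\pi^2)/(9\pi^4N^2)$. This is Gracey's value [10], quoted in Eq. (4.6) of Ref. [11] for $N/2$ four-component fermions.

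2. For $\nu=1$, the last term of Eq. (30) is $256(28-3\pi^2)/(9\pi^4N^2)$. This is the known correction to the mass exponent, Eq. (4.21) of Ref. [11].

3. The $1/N$ term of Eq. (30) reproduces the four values listed in Eq. (3) of Ref. [9].

4. At large level, $\beta\simeq1/(2\kappa)$ and $\alpha\simeq N\beta^2/2$. Equation (29) gives the bilinear scalar the anomalous dimension $-(N+4)/(3\kappa^2)$. The flavor singlet has the additional closed-loop term $-N/\kappa^2$ [16]. For $N=1$ the sum is $-8/(3\kappa^2)$, as in Ref. [15].

5. An infinite line has $V=-E\cot\theta$, for which Eq. (24) gives $h_2=-E^2$. This matches the exact exponent $\frac12+\sqrt{\frac14-E^2}$ of Ref. [13].

There is also an internal check of Section IV B. For $\mathbf M=M\hat z$ and $\sigma_3=1$, the other fermions add $M\sin\theta\,(\frac13\alpha\cos\theta-\frac12\beta)$ to $\chi_2$ and $\alpha M\sin\theta$ to $w$. Equation (24) then reproduces Eqs. (22) and (23).

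## VI. CONCLUSIONS

Equations (3)–(5) give, through order $1/N^2$, the exponents of all flavor-traceless, derivative-free fermion operators of QED3, with their straight Wilson lines, at any Chern–Simons level. At this order the answer needs at most three-fermion terms, and they combine into a polynomial in the total spins.

The result is a statement about the $1/N$ expansion at fixed $n$, and we have not estimated its error at small $N$. Operators with flavor traces involve closed fermion loops through the operator and are not covered. Order $1/N^3$ would require the connected four-photon function as well as three-loop graphs on the open lines.
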